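\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\NN}{\mathbb N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\match}{match}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Growth of the regularity of bounded powers]{Bounded powers of edge ideals: the growth of regularity}
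\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an edge ideal or, more generally, a monomial ideal generated in degree two. For $\cc\in\NN^n$, write $(I^s)_\cc$ for the ideal generated by the monomials of $I^s$ with exponent vector at most $\cc$, and $\delta$ for the last $s$ such that this ideal is nonzero. Hibi and Seyed Fakhari proved that $\reg(I^s)_\cc\leq\delta+s$ for edge ideals. We determine all possible sequences $\reg(I^s)_\cc$, $s=1,\ldots,\delta$: they are exactly the sequences which increase by one or two at each step and end with $2\delta$. In particular, if a bounded or squarefree power of an edge ideal has a linear resolution, then all higher nonzero ones do.
\end{abstract}

\maketitle

\section{Introduction}

We work in the polynomial ring $S=K[x_1,\ldots,x_n]$ over an arbitrary field $K$. Given $\cc=(c_1,\ldots,c_n)\in\NN^n$, call a monomial {\it $\cc$-bounded} if it divides $x_1^{c_1}\cdots x_n^{c_n}$. The {\it $s$th $\cc$-bounded power} $(I^s)_\cc$ of a monomial ideal $I$ is generated by the $\cc$-bounded monomials of $I^s$, and $\delta_\cc(I)$ is the largest $s$ with $(I^s)_\cc\neq0$. The choice $\cc=(1,\ldots,1)$ gives the squarefree power $I^{[s]}$, while a sufficiently large $\cc$ gives the ordinary power $I^s$.

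Let $I(G)$ be the edge ideal of a graph $G$. Hibi and Seyed Fakhari \cite[Theorem 5.6]{HS} showed that
\begin{equation}\label{old}
\reg\big(I(G)^s\big)_\cc\leq\delta_\cc(I(G))+s\qquad\text{for }1\leq s\leq\delta_\cc(I(G)).
\end{equation}
The squarefree case had been proposed in \cite[Question 2.3]{EHHM} and settled by Seyed Fakhari; see the introduction of \cite{HS}. More recently, Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM} found a formula for $\reg I(G)^s$. It gives a second upper bound for the regularity of bounded powers, and it proves the inequality $\reg I(G)^s\leq2s+\reg I(G)-2$ conjectured in \cite{BBH}. Neither bound compares two bounded powers with each other. In that direction, it is known that being linearly related passes from $I(G)^{[s]}$ to $I(G)^{[s+1]}$ \cite[Theorem 3.1]{EHHM}. Having a linear resolution is known to pass from $I(G)^{[s]}$ to $I(G)^{[s+1]}$ when $s=1$ \cite{HHZ}, when $G$ is a forest \cite{EH}, and when the complement of $G$ is triangle-free \cite{NQT}.

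Our main result, Theorem \ref{main}, states that for every monomial ideal $I$ generated in degree two and every $\cc$,
\begin{equation}\label{new}
\reg(I^s)_\cc+1\ \leq\ \reg(I^{s+1})_\cc\ \leq\ \reg(I^s)_\cc+2\qquad\text{for }1\leq s<\delta_\cc(I),
\end{equation}
and that the last nonzero bounded power has regularity $2\delta_\cc(I)$. Nothing more can be said in general: by Theorem \ref{realize}, every sequence with these properties comes from the squarefree powers of the edge ideal of a chordal graph.

The left inequality in \eqref{new} says that $\reg(I^s)_\cc-s$ is nondecreasing, and \eqref{old} is the comparison of this function with its last value. The right inequality shows that linear resolutions persist, with no hypothesis on the graph (Corollary \ref{cons}). For ordinary powers of edge ideals, \eqref{new} also follows from \cite{DM}. Our proof uses neither \cite{DM} nor \eqref{old}, so it gives a short new proof of the conjecture from \cite{BBH}, with squares of variables allowed among the generators. Combined with \cite{DM}, the theorem yields the exact regularity of the bounded powers of gap-free graphs (Corollary \ref{gapfree}).

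Section \ref{sec3} reduces the problem to squarefree powers. In Section \ref{sec4} we prove the key estimate, Proposition \ref{key}. It concerns the vertex sets in which prescribed vertices are covered by every maximum matching. Both inequalities are deduced from it in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

We collect here the facts on matchings and on Koszul homology that the proofs require.

Graphs are finite and simple. For a graph $G$ and $U\subseteq V(G)$, we write $G[U]$ for the induced subgraph on $U$, $G\setminus U$ for the induced subgraph on the other vertices, and $N(U)$ for the set of vertices having a neighbor in $U$. We abbreviate $U\cup\{v\}$ to $U+v$ and $U\setminus\{v\}$ to $U-v$. The matching number of $G$ is $\match(G)$, and $\nu(U):=\match(G[U])$. Put
$$D(U):=\{v\in U:\nu(U-v)=\nu(U)\}.$$
The vertices of $U\setminus D(U)$ are called {\it essential} in $U$. They are the ones covered by every maximum matching of $G[U]$. The notation is that of the Gallai--Edmonds decomposition \cite{LP}, but we need only the following two observations.
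\begin{itemize}
\item[(M1)] If $U\subseteq U'$ and $\nu(U)=\nu(U')$, then $D(U)\cup(U'\setminus U)\subseteq D(U')$.
\item[(M2)] If $b\notin U$, then $\nu(U+b)=\nu(U)$ if and only if $N(b)\cap D(U)=\emptyset$.
\end{itemize}
The first holds because a maximum matching of $G[U]$ is maximum in $G[U']$. The second holds because a matching of size $\nu(U)+1$ in $G[U+b]$ consists of an edge $bv$ and a maximum matching of $G[U]$ missing $v$.

A family $\Fc$ of subsets of a finite ordered set $V$ is {\it convex} if it contains every set lying between two of its members. For such a family, let $C(\Fc)$ be the cochain complex with $K$-basis $\{e_U:U\in\Fc\}$, where $e_U$ has degree $|U|$, and with differential
$$e_U\longmapsto\sum_{v\notin U,\ U+v\in\Fc}(-1)^{|\{u\in U:\,u<v\}|}\,e_{U+v}.$$
This is a subquotient of the exterior algebra on $V$, with multiplication by $\sum_ve_v$ as differential. Write $H^j(\Fc)$ for its cohomology, and set
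$$h(\Fc):=\sup\{j:H^j(\Fc)\neq0\}.$$
Thus $h(\Fc)=-\infty$ when $\Fc$ is acyclic.

A subfamily $\Ac\subseteq\Fc$ is {\it upper} if $U\in\Ac$ and $U\subseteq U'\in\Fc$ imply $U'\in\Ac$. Then $\Ac$ and $\Fc\setminus\Ac$ are convex, and there is an exact sequence
$$0\to C(\Ac)\to C(\Fc)\to C(\Fc\setminus\Ac)\to0.$$
Its long exact sequence gives
\begin{itemize}
\item[(F1)] $h(\Fc)\leq\max\{h(\Ac),\,h(\Fc\setminus\Ac)\}$;
\item[(F2)] $h(\Ac)\leq\max\{h(\Fc),\,h(\Fc\setminus\Ac)+1\}$;
\item[(F3)] $h(\Fc\setminus\Ac)\leq\max\{h(\Fc),\,h(\Ac)-1\}$.
\end{itemize}
We call $\Ac$ a {\it summand} of $\Fc$ if any two comparable members of $\Fc$ are either both in $\Ac$ or both outside it. In this case $C(\Ac)$ is a direct summand of $C(\Fc)$, so $h(\Ac)\leq h(\Fc)$. Finally, if no member of $\Fc$ contains $b$, put $\Fc+b:=\{U+b:U\in\Fc\}$. Then $H^{j+1}(\Fc+b)\cong H^j(\Fc)$. The family $\Fc\cup(\Fc+b)$ is acyclic, since its complex is the cone of an isomorphism.

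For a monomial ideal $J$ and $\mathfrak b\in\NN^n$, let $L_{\mathfrak b}(J)$ be the component of multidegree $\mathfrak b$ of the Koszul complex of $J$. It has one basis element for each $F\subseteq\supp\mathfrak b$ with $x^{\mathfrak b}/\prod_{i\in F}x_i\in J$, and we place this element in cohomological degree $|\mathfrak b|-|F|$. Then $H^j(L_{\mathfrak b}(J))=\Tor_{|\mathfrak b|-j}(J,K)_{\mathfrak b}$. If the generators of $J$ are $\cc$-bounded, the Taylor resolution shows that only $\mathfrak b\leq\cc$ (componentwise) contribute. Hence
\begin{equation}\label{koszul}
\reg J=\sup\{j:H^j(L_{\mathfrak b}(J))\neq0\text{ for some }\mathfrak b\leq\cc\},
\end{equation}
where $\reg0=-\infty$. For a graph $G$, put
$$R_s(G):=\reg I(G)^{[s]},\qquad\Jc_s(G):=\{U\subseteq V(G):\nu(U)\geq s\}.$$
For $J=I(G)^{[s]}$, formula \eqref{koszul} becomes Hochster's formula in the form
\begin{equation}\label{hochster}
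R_s(G)=\max_{W\subseteq V(G)}h\big(\Jc_s(G[W])\big).
\end{equation}
In particular, $R_s(H)\leq R_s(G)$ for every induced subgraph $H$ of $G$.

\section{Bounded powers and squarefree powers}\label{sec3}

Let $I\subset S$ be a monomial ideal generated in degree two, and let $\cc\in\NN^n$. Take disjoint sets $V_1,\ldots,V_n$ with $|V_i|=c_i$. Define a graph $G_{I,\cc}$ on their union by joining distinct vertices $u\in V_i$ and $v\in V_j$ whenever $x_ix_j\in I$, the case $i=j$ included. For an edge ideal this is the parallelization used in \cite{MMV}; the version with squares appears in \cite{Depth}. The next proposition is in essence a case of the theorem of Herzog, Moghimipor and Yassemi on generalized mixed product ideals \cite{HMY}. We include a direct proof.

\begin{Proposition}\label{reduce}
We have $\delta_\cc(I)=\match(G_{I,\cc})$, and $\reg(I^s)_\cc=R_s(G_{I,\cc})$ for all $s\geq1$.
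\end{Proposition}

\begin{proof}
Set $G:=G_{I,\cc}$ and $J:=(I^s)_\cc$. The monomials $m_U:=\prod_ix_i^{|U\cap V_i|}$, with $U\subseteq V(G)$, are exactly the $\cc$-bounded ones. A product of $s$ generators of $I$ divides $m_U$ if and only if $G[U]$ has a matching of size $s$. Hence $m_U\in J$ if and only if $U\in\Jc_s(G)$, which proves the first assertion.

Fix $W\subseteq V(G)$, put $a_i:=|W\cap V_i|$, and let $C_i$ be the complex of all subsets of $W\cap V_i$. Then $C(\Jc_s(G[W]))$ is the subcomplex of $C_1\otimes\cdots\otimes C_n$ formed by the pieces $C_1^{d_1}\otimes\cdots\otimes C_n^{d_n}$ with $x_1^{d_1}\cdots x_n^{d_n}\in J$. If $a_i=0$, then $C_i=K$. If $a_i>0$, then $C_i$ is exact. It is therefore a direct sum of complexes $K\xrightarrow{\ \cong\ }K$ placed in degrees $b_i-1$ and $b_i$, where each $b_i\in\{1,\ldots,a_i\}$ occurs $\binom{a_i-1}{b_i-1}$ times.

Expanding the tensor product shows that $C(\Jc_s(G[W]))$ is a direct sum of copies of the complexes $L_{\mathfrak b}(J)$, where $\mathfrak b\leq(a_1,\ldots,a_n)$ has the same support as $(a_1,\ldots,a_n)$. Each such $\mathfrak b$ occurs. As $W$ varies, we obtain precisely the vectors $\mathfrak b\leq\cc$. Now compare \eqref{koszul} with \eqref{hochster}.
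\end{proof}

\section{Edge ideals and essential vertices}\label{sec4}

Fix a graph $G$ and an integer $s\geq1$. For $A,Z\subseteq V(G)$, define
\begin{align*}
\Mc_s(G)&:=\{U\subseteq V(G):\nu(U)=s\},\\
\Nc_s(G,Z)&:=\{U\in\Mc_s(G):Z\cap D(U)=\emptyset\},\\
\Ec_s(G,A)&:=\{U\in\Nc_s(G,A):A\subseteq U\}.
\end{align*}
So the members of $\Ec_s(G,A)$ are the sets of matching number $s$ in which all vertices of $A$ are essential. By (M1), these families are convex, and comparable members of $\Nc_s(G,Z)$ have the same intersection with $Z$. Sorting the members by this intersection gives
\begin{equation}\label{split}
C(\Nc_s(G,Z))=\bigoplus_{A\subseteq Z}C\big(\Ec_s(G\setminus(Z\setminus A),A)\big).
\end{equation}

The aim of this section is to bound $h(\Ec_s(G,A))$. When $A$ is a single vertex, the cohomology is that of $\Jc_s(G)$.

\begin{Lemma}\label{one}
For every vertex $a$ and every $j$, we have $H^j(\Ec_s(G,\{a\}))\cong H^j(\Jc_s(G))$.
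\end{Lemma}

\begin{proof}
The sets $U$ with $\nu(U-a)\geq s$ form an upper subfamily of $\Jc_s(G)$ whose complement is $\Ec_s(G,\{a\})$. This subfamily is $\Fc\cup(\Fc+a)$ with $\Fc=\Jc_s(G\setminus a)$, so it is acyclic.
\end{proof}

The next two lemmas produce summands. The first is an alternating path argument.

\begin{Lemma}\label{rigid}
Let $U\subseteq U'$ be members of $\Mc_s(G)$, and let $a\neq v$ be essential in $U'$. Then $\nu(U-a-v)=\nu(U'-a-v)$.
\end{Lemma}

\begin{proof}
We have $s-2\leq\nu(U-a-v)\leq\nu(U'-a-v)\leq s-1$. So we may assume that $G[U'-a-v]$ has a matching $M'$ of size $s-1$. Let $M$ be a matching of size $s$ in $G[U]$. Some component $P$ of the symmetric difference $M\triangle M'$ is a path whose first and last edges lie in $M$. All vertices of $P$ are covered by $M$, hence belong to $U$.

The matching $M'\triangle P$ has size $s$, so it covers the essential vertices $a$ and $v$. Since $M'$ covers neither of them, they are the ends of $P$. Then $M\triangle P$ is a matching of size $s-1$ in $G[U-a-v]$.
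\end{proof}

\begin{Lemma}\label{link}
Let $Y\subseteq V(G)$ and $b\in V(G)\setminus Y$, and put $Z:=Y\cup N(b)$. Then
$$\Lc:=\{U\in\Nc_s(G\setminus b,Z):Y\cap D(U+b)=\emptyset\}$$
is a summand of $\Nc_s(G\setminus b,Z)$, and
$$\{U\in\Nc_s(G,Y):b\in D(U)\}=\Lc+b.$$
\end{Lemma}

\begin{proof}
Let $U\in\Nc_s(G\setminus b,Z)$. By (M2), $\nu(U+b)=s$. A vertex $a\in Y\cap U$ is essential in $U$, so a matching of size $s$ in $G[U+b-a]$ must cover $b$. Thus $a\in D(U+b)$ if and only if $\nu(U-a-v)=s-1$ for some $v\in N(b)\cap U$ with $v\neq a$. Comparable members of $\Nc_s(G\setminus b,Z)$ meet $Z$ in the same set, and the vertices of this set are essential in both. By Lemma \ref{rigid}, the condition therefore holds for both members or for neither. Hence $\Lc$ is a summand.

If $U\in\Lc$, then $\nu(U+b)=\nu(U)=s$, so $U+b$ lies in $\Nc_s(G,Y)$ and $b\in D(U+b)$. Conversely, let $U\in\Nc_s(G,Y)$ with $b\in D(U)$. Then $\nu(U-b)=s$, and $D(U-b)$ misses $Y$ by (M1) and misses $N(b)$ by (M2). So $U-b\in\Lc$.
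\end{proof}

We can now show that prescribing further essential vertices never creates cohomology above the regularity.

\begin{Proposition}\label{key}
Let $G$ be a graph and $s\geq1$.
\begin{itemize}
\item[(i)] If $\emptyset\neq A\subseteq V(G)$, then $h(\Ec_s(G,A))\leq R_s(G)$.
\item[(ii)] If $\Ac$ is a summand of $\Nc_s(G,Z)$ and every member of $\Ac$ meets $Z$, then $h(\Ac)\leq R_s(G)$.
\end{itemize}
\end{Proposition}

\begin{proof}
By \eqref{split}, assertion (ii) for $G$ follows from (i) for $G$ and its induced subgraphs. We prove (i) by induction on $|V(G)|$ and, for fixed $G$, on $|A|$. The case $|A|=1$ is Lemma \ref{one}.

Let $A=Y+b$ with $Y\neq\emptyset$ and $b\notin Y$. The family
$$\Bc:=\{U\in\Ec_s(G,Y):\nu(U-b)=s\}$$
is upper in $\Ec_s(G,Y)$, and its complement is $\Ec_s(G,A)$. Let $Z$ and $\Lc$ be as in Lemma \ref{link}, and let $\Lc_Y$ consist of the members of $\Lc$ containing $Y$. That lemma gives a disjoint union
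\begin{equation}\label{B}
\Bc=\Ec_s(G\setminus b,Y)\cup(\Lc_Y+b),
\end{equation}
in which the second part is upper. Moreover, $\Lc_Y$ is a summand of $\Nc_s(G\setminus b,Z)$ whose members meet $Z$. By induction, both $h(\Ec_s(G\setminus b,Y))$ and $h(\Lc_Y)$ are at most $R_s(G\setminus b)\leq R_s(G)$. So $h(\Bc)\leq R_s(G)+1$ by (F1). Finally, (F3) and the induction on $|A|$ give
$$h(\Ec_s(G,A))\leq\max\{h(\Ec_s(G,Y)),\,h(\Bc)-1\}\leq R_s(G).\qedhere$$
\end{proof}

\section{Edge ideals and regularity}\label{sec5}

We prove the two inequalities of \eqref{new} separately for squarefree powers, starting with the upper one.

\begin{Proposition}\label{upper}
For every graph $G$ and every $s\geq1$, we have $R_{s+1}(G)\leq R_s(G)+2$.
\end{Proposition}

\begin{proof}
Set $R:=R_s(G)$. Since $R_s$ does not increase on induced subgraphs, \eqref{hochster} shows that it suffices to prove $h(\Jc_{s+1}(G))\leq R+2$ for every graph $G$. The family $\Jc_{s+1}(G)$ is upper in $\Jc_s(G)$, with complement $\Mc_s(G)$. So by (F2) it is enough to prove
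\begin{equation}\label{goal}
h(\Mc_s(G))\leq R+1.
\end{equation}
For each vertex $b$, put
$$\Kc_b:=\{U\in\Mc_s(G):b\in D(U)\text{ and }N(b)\cap U\neq\emptyset\}.$$
This is an upper subfamily of $\Mc_s(G)$ by (M1). We shall bound, in turn, the intersections of these families, their union, and the complement of the union.

\medskip
{\bf Step 1.} For disjoint sets $Y,T\subseteq V(G)-b$, consider the convex family
$$\Kc_b(Y,T):=\{U\in\Kc_b:Y\cap D(U)=\emptyset,\ T\subseteq D(U)\}.$$
We claim that $h(\Kc_b(Y,T))\leq R+1+|T|$, and we argue by induction on $|T|$.

In the notation of Lemma \ref{link}, $\Kc_b(Y,\emptyset)=\Ac+b$, where $\Ac$ consists of the members of $\Lc$ that meet $N(b)$. This $\Ac$ is a summand of $\Nc_s(G\setminus b,Y\cup N(b))$, so Proposition \ref{key}(ii) gives the claim for $T=\emptyset$. If $t\in T$, then $\Kc_b(Y,T)$ is upper in $\Kc_b(Y,T-t)$, with complement $\Kc_b(Y+t,T-t)$. The claim follows from (F2).

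\medskip
{\bf Step 2.} For $\emptyset\neq T\subseteq V(G)$, put $\Kc_T:=\bigcap_{t\in T}\Kc_t$, and choose $b\in T$. Let $U\subseteq U'$ be members of $\Kc_b(\emptyset,T-b)$. Since $T\subseteq D(U)$ and $\nu(U')=\nu(U)$, (M2) shows that no vertex of $U'\setminus U$ has a neighbor in $T$. So a vertex of $T$ has a neighbor in $U$ if and only if it has one in $U'$. Hence $\Kc_T$ is a summand of $\Kc_b(\emptyset,T-b)$, and Step 1 yields
$$h(\Kc_T)\leq R+|T|.$$

\medskip
{\bf Step 3.} Put $\Kc:=\bigcup_b\Kc_b$. The Mayer--Vietoris sequence of complexes
$$\cdots\to\bigoplus_{|T|=2}C(\Kc_T)\to\bigoplus_{|T|=1}C(\Kc_T)\to C(\Kc)\to0$$
is exact. Indeed, for each $U\in\Kc$, the copies of $e_U$ span the augmented chain complex of the simplex on $\{b:U\in\Kc_b\}$. Breaking the sequence into short exact sequences, we obtain
$$h(\Kc)\leq\max_{T\neq\emptyset}\{h(\Kc_T)-|T|+1\}\leq R+1.$$

\medskip
{\bf Step 4.} Let $U\in\Mc_s(G)\setminus\Kc$, and let $X$ be the set of non-isolated vertices of $G[U]$. All of them are essential in $U$, so $G[X]$ has a perfect matching and $|X|=2s>0$. Enlarging $U$ can only enlarge $X$, so comparable members of $\Mc_s(G)\setminus\Kc$ have the same $X$. Thus the members with a given $X$ form a summand.

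These members are the unions of $X$ with an independent set of $G\setminus(X\cup N(X))$. In other words, the summand is $\Ec_s(G\setminus(N(X)\setminus X),X)$. Proposition \ref{key}(i) gives $h(\Mc_s(G)\setminus\Kc)\leq R$. Together with Step 3 and (F1), this proves \eqref{goal}.
\end{proof}

For the lower inequality, we take a cohomology class of top degree and prescribe essential vertices one at a time until the class is lost. At that moment it reappears in the next power.

\begin{Proposition}\label{lower}
Let $G$ be a graph and $s\geq1$. If $R_s(G)>2s$, then $R_{s+1}(G)\geq R_s(G)+1$. In particular, $I(G)^{[s+1]}\neq0$.
\end{Proposition}

\begin{proof}
Set $R:=R_s(G)$. Replacing $G$ by a minimal induced subgraph $G'$ with $H^R(\Jc_s(G'))\neq0$, we may assume that $H^R(\Jc_s(G))\neq0$ and that $R_s(G\setminus b)\leq R-1$ for every vertex $b$.

By Lemma \ref{one}, $H^R(\Ec_s(G,A))\neq0$ when $|A|=1$. On the other hand, $\Ec_s(G,V(G))$ is either empty or consists of one set of size $2s<R$, so its $H^R$ vanishes. Hence there are $Y\neq\emptyset$ and $b\notin Y$ such that
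$$H^R(\Ec_s(G,Y))\neq0\qquad\text{and}\qquad H^R(\Ec_s(G,Y+b))=0.$$
Define $Z$, $\Lc$, $\Lc_Y$ and $\Bc$ as in the proof of Proposition \ref{key}. The long exact sequence of the pair $\Bc\subseteq\Ec_s(G,Y)$ gives $H^R(\Bc)\neq0$.

\medskip
{\bf Step 1.} By \eqref{B}, $\Lc_Y$ is the family of all $U\in\Ec_s(G\setminus b,Y)$ with $U+b\in\Bc$. Put
$$\Pc:=\Ec_s(G\setminus b,Y)\setminus\Lc_Y,$$
so that $\Bc\setminus\Pc=\Lc_Y\cup(\Lc_Y+b)$ is acyclic. The family $\Pc$ is upper in $\Bc$. Indeed, suppose that $U\in\Pc$ and $U\subseteq U'\in\Bc\setminus\Pc$. Then $U\subseteq U+b\subseteq U'+b\in\Bc$, and convexity gives $U+b\in\Bc$, a contradiction. Consequently, $H^R(\Pc)\cong H^R(\Bc)\neq0$.

\medskip
{\bf Step 2.} The family
$$\Pc_1:=\{U\in\Ec_s(G\setminus b,Y):\nu(U+b)=s+1\}$$
is an upper subfamily of $\Pc$. By (M2), its complement in $\Pc$ consists of the members of $\Nc_s(G\setminus b,Z)$ which contain $Y$ and do not lie in $\Lc$. By Lemma \ref{link}, this complement is a summand of $\Nc_s(G\setminus b,Z)$. So Proposition \ref{key}(ii) gives
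$$h(\Pc\setminus\Pc_1)\leq R_s(G\setminus b)\leq R-1.$$
It follows that $H^R(\Pc_1)\neq0$.

\medskip
{\bf Step 3.} We have
$$\Pc_1+b=\{U\in\Ec_{s+1}(G,Y+b):\nu(U-a-b)=s-1\text{ for all }a\in Y\}.$$
Indeed, both sides consist of the sets $U$ with $\nu(U)=s+1$, $\nu(U-b)=s$ and $\nu(U-a-b)=s-1$ for all $a\in Y$; the last condition forces each $a\in Y$ to be essential in $U$. By Lemma \ref{rigid}, this family is a summand of $\Ec_{s+1}(G,Y+b)$. Since $H^{R+1}(\Pc_1+b)\neq0$, Proposition \ref{key}(i) gives $R_{s+1}(G)\geq R+1$.
\end{proof}

The main theorem follows by putting these results together.

\begin{Theorem}\label{main}
Let $I\subset S$ be a monomial ideal generated in degree two, let $\cc\in\NN^n$, and suppose that $\delta:=\delta_\cc(I)\geq1$. Then $\reg(I^\delta)_\cc=2\delta$, and
$$\reg(I^s)_\cc+1\leq\reg(I^{s+1})_\cc\leq\reg(I^s)_\cc+2\qquad\text{for }s=1,\ldots,\delta-1.$$
\end{Theorem}

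\begin{proof}
Put $G:=G_{I,\cc}$. By Proposition \ref{reduce}, $\delta=\match(G)$ and $\reg(I^s)_\cc=R_s(G)$. For $s\leq\delta$, the ideal $I(G)^{[s]}$ is nonzero and generated in degree $2s$, so $R_s(G)\geq2s$. As $I(G)^{[\delta+1]}=0$, Proposition \ref{lower} forces $R_\delta(G)=2\delta$.

Let $s<\delta$. The right inequality is Proposition \ref{upper}. The left one is Proposition \ref{lower} if $R_s(G)>2s$. If $R_s(G)=2s$, it follows from $R_{s+1}(G)\geq2s+2$.
\end{proof}

The next theorem shows that the sequence of regularities obeys no further restriction.

\begin{Theorem}\label{realize}
Let $r_1,\ldots,r_\delta$ be integers with $r_\delta=2\delta$ and $r_{s+1}-r_s\in\{1,2\}$ for $1\leq s<\delta$. Then there is a chordal graph $G$ on $2\delta$ vertices, with a perfect matching, such that $\reg I(G)^{[s]}=r_s$ for $s=1,\ldots,\delta$.
\end{Theorem}

\begin{proof}
Let $H$ be a graph and $1\leq s\leq\match(H)$. We first show that
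\begin{equation}\label{M}
\max_{W\subseteq V(H)}h\big(\Mc_{s-1}(H[W])\big)=R_s(H)-1.
\end{equation}
Here $\Mc_0$ is the family of independent sets, and \eqref{hochster} holds for $s=0$ with $R_0(H)=0$. By Theorem \ref{main}, $R_{s-1}(H)<R_s(H)$. Now apply (F3) and (F2) to $\Jc_s(H[W])\subseteq\Jc_{s-1}(H[W])$ to get the two inequalities in \eqref{M}. Next we compute $R_s$ for two extensions of $H$.

\medskip
{\bf Case 1.} Let $G$ be the disjoint union of $H$ and an edge $ab$. If $W$ contains exactly one of $a,b$, then that vertex is isolated in $G[W]$, and $\Jc_s(G[W])$ is acyclic by Lemma \ref{one}. If $W$ contains both, then
$$\Ec_s(G[W],\{a\})=\Mc_{s-1}(H[W-a-b])+a+b.$$
By \eqref{hochster}, Lemma \ref{one} and \eqref{M}, we get $R_s(G)=R_s(H)+1$.

\medskip
{\bf Case 2.} Let $G$ be obtained from $H$ by adding a vertex $w$ adjacent to all vertices. If $w\in W$, then (M2) gives $\Ec_s(G[W],\{w\})=\Fc+w$, where $\Fc$ consists of the members $U$ of $\Mc_{s-1}(H[W-w])$ with $D(U)\neq\emptyset$. This $\Fc$ is upper, and its complement consists of sets of size $2s-2$. By (F2) and \eqref{M},
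$$h(\Fc)\leq\max\{R_s(H)-1,\,2s-1\}=R_s(H)-1.$$
Hence $R_s(G)=R_s(H)$.

\medskip
We now use induction on $\delta$, taking a single edge for $\delta=1$. If $r_{\delta-1}=2\delta-1$, let $H$ realize $r_1-1,\ldots,r_{\delta-1}-1$ and apply Case 1. If $r_{\delta-1}=2\delta-2$, let $H$ realize $r_1,\ldots,r_{\delta-1}$ and apply Case 2 twice. Either way we obtain a chordal graph $G$ on $2\delta$ vertices, with a perfect matching, such that $R_s(G)=r_s$ for $s<\delta$. Finally, $R_\delta(G)=2\delta$ by Theorem \ref{main}.
\end{proof}

We record some direct consequences of Theorem \ref{main}. Since $\lambda\leq\delta$, part (ii) below contains \eqref{old}.

\begin{Corollary}\label{cons}
Let $I$, $\cc$ and $\delta$ be as in Theorem \ref{main}, and let $\lambda$ be the least positive integer such that $(I^\lambda)_\cc$ has a linear resolution.
\begin{itemize}
\item[(i)] The ideal $(I^s)_\cc$ has a linear resolution for every $s$ with $\lambda\leq s\leq\delta$.
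\item[(ii)] For $1\leq s\leq\lambda$, we have $\reg(I^s)_\cc\leq\lambda+s$, with equality if $s\geq\lambda-1$.
\item[(iii)] If $\reg(I^s)_\cc=\delta+s$, then $\reg(I^t)_\cc=\delta+t$ for all $t$ with $s\leq t\leq\delta$.
\item[(iv)] For all $s\geq1$, we have $\reg I^s+1\leq\reg I^{s+1}\leq\reg I^s+2$. In particular, $\reg I^s\leq2s+\reg I-2$.
\end{itemize}
\end{Corollary}

\begin{proof}
The function $\reg(I^s)_\cc-2s$ is nonnegative and nonincreasing, which gives (i). The function $\reg(I^s)_\cc-s$ is nondecreasing, and it takes the values $\lambda$ and $\delta$ at $s=\lambda$ and $s=\delta$. If $\lambda>1$, it is at least $\lambda$ at $s=\lambda-1$, where the resolution is not linear. This gives (ii) and (iii). For (iv), apply the theorem to the vector all of whose entries are $2s+2$.
\end{proof}

For the last application, let $G$ be a graph with at least one edge, and put
$$\rho:=\reg I(G)-1,\qquad\sigma:=\max_{uv\in E(G)}\reg S/I\big(G\setminus(N(u)\cup N(v))\big).$$
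By \cite[Theorem 1.1]{DM}, we have $\reg I(G)^s=\max\{s+\rho,\,2s+\sigma\}$ for all $s\geq1$. Recall that $G$ is {\it gap-free} if no induced subgraph consists of two disjoint edges. In that case $\sigma=0$.

\begin{Corollary}\label{gapfree}
Suppose that all entries of $\cc$ are positive, and let $1\leq s\leq\delta_\cc(I(G))$. Then
$$\reg\big(I(G)^s\big)_\cc\geq\reg I(G)+s-1,$$
with equality if $s\leq\rho-\sigma$. If $G$ is gap-free, then
$$\reg\big(I(G)^s\big)_\cc=\max\{2s,\ \reg I(G)+s-1\}.$$
\end{Corollary}

\begin{proof}
Since $I(G)_\cc=I(G)$, the inequality follows from Theorem \ref{main}. The regularity is also at least $2s$. For $\mathfrak b\leq\cc$, the complexes $L_{\mathfrak b}((I(G)^s)_\cc)$ and $L_{\mathfrak b}(I(G)^s)$ coincide. So \eqref{koszul} gives $\reg(I(G)^s)_\cc\leq\max\{s+\rho,\,2s+\sigma\}$, and both equalities follow.
\end{proof}

\begin{Remark}
Theorems \ref{main} and \ref{realize} say which sequences occur, but not which one belongs to a given graph. No field-independent answer to that question exists, since the linearity of the resolution of $I(G)^{[2]}$ can depend on the characteristic of $K$ \cite{NQT}. We also leave open a combinatorial description of the least $s$ for which \eqref{old} is an equality.
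\end{Remark}

\end{document}
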